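\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title{A Short Proof of Blum's Conjecture on Hexagonal Dungeons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Lai proved Blum's formula $13^{2a^2}14^{\lfloor a^2/2\rfloor}$ for the number of tilings of a hexagonal dungeon by extending it to two three-parameter families of regions. We prove their full theorem by linear algebra over the integers. The proof has one induction step, its only base case is the empty region, and it needs no computer. The numbers $13$ and $14$ come from two factorizations of the characteristic polynomial of the lattice.
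\end{abstract}
\maketitle

\section{Introduction}

Problem 25 in Propp's survey \cite{Propp} of the enumeration of matchings is a conjecture of Matt Blum about the $G_2$ lattice. In this lattice, each unit triangle of the triangular lattice is cut by its altitudes into six right triangles, which we call \emph{cells}. A \emph{tiling} of a set $R$ of cells is a partition of $R$ into pairs of adjacent cells, and $\M(R)$ denotes the number of tilings.

Let $P$ be a simple polygon drawn on the triangular lattice and traversed counterclockwise, with each side labelled \emph{open} or \emph{closed}. Each unit edge of the boundary belongs to one unit triangle of $P$. The \emph{tooth} of this edge consists of three cells of that triangle: the two along the edge, and the remaining cell at one endpoint of the edge. We use the front endpoint on an open side and the rear endpoint on a closed side (see Figure \ref{teeth}). Removing all the teeth from $P$ leaves the \emph{dungeon} of $P$.\footnote{In \cite{CL} the jagged boundaries are specified by pictures. The description by teeth is our reconstruction in words. It gives the number of tiles, $6(3ab+2a^2)-3(3a+b)$, recorded for $HD_{a,2a,b}$ in \cite[Section 4]{Lai}. The letters $D$ and $E$ in Section 3 are assigned so as to agree with the formulas of \cite{CL}.} The \emph{hexagonal dungeon} $HD_{a,2a,b}$ is the dungeon of the hexagon with sides $a,2a,b,a,2a,b$ (clockwise from the west), labelled alternately open and closed.

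\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.5]
\foreach \x in {0,1,2}{
 \fill[gray!45] (\x,0)--(\x+1,0)--(\x+.75,.433)--(\x+.5,.289)--cycle;
 \fill[gray!45] (\x+5,0)--(\x+4,0)--(\x+4.25,.433)--(\x+4.5,.289)--cycle;}
\foreach \x in {0,1,2,4,5,6}{
 \draw (\x,0)--(\x+1,0)--(\x+.5,.866)--cycle;
 \draw (\x,0)--(\x+.75,.433) (\x+1,0)--(\x+.25,.433) (\x+.5,0)--(\x+.5,.866);}
\draw[very thick,->] (0,0)--(3.2,0);
\draw[very thick,->] (4,0)--(7.2,0);
\end{tikzpicture}
\caption{The teeth along an open side (left) and a closed side (right).}
\label{teeth}
\end{figure}

\begin{conjecture}[Blum]\label{blum}
For positive integers $a$ and $b\ge 2a$, one has $\M(HD_{a,2a,b})=13^{2a^2}14^{\lfloor a^2/2\rfloor}$.
\end{conjecture}

Ciucu and Lai \cite{CL} deduced this from formulas for two larger families of dungeons, $D_{a,b,c}$ and $E_{a,b,c}$. They derived five recurrences for each family by Kuo condensation \cite{Kuo}, verified the formulas against them residue by residue, and ran an induction with several cases. Its several dozen base cases were checked by computer. Lai \cite{Lai} obtained a weighted version by the same method. Lai and Musiker \cite{LM1,LM2} then placed these regions in the cluster algebra of the $dP_3$ quiver, again starting from condensation.

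We prove the full theorem of \cite{CL} without these recurrences. Following Kuperberg \cite{Kup}, we regard the number of tilings as the order of the cokernel of a Kasteleyn matrix. We compare it with the cokernel $Q$ of the Kasteleyn operator of the whole plane. The six unit translations satisfy $t_0+\dots+t_5=11$ on $Q$, and therefore
\begin{equation}\label{factor}
(1+t_0)(1+t_2)(1+t_4)=13,\qquad (1+t_0+t_1)(1+t_3+t_4)=14 .
\end{equation}
These two identities account for all the powers of $13$ and $14$.

The argument was suggested by the description of the Kasteleyn cokernel as a line bundle on the spectral curve \cite{KO,GGK}. Berggren, Borodin and George \cite{BBG} recently used that curve to invert the Kasteleyn matrices of a general class of regions with similar boundaries. We use no result from these papers. The only theorem on tilings that we quote is that of Kasteleyn and Percus.

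Section 2 sets up the Kasteleyn operator. Section 3 states the theorem of Ciucu and Lai and deduces Blum's conjecture. Section 4 expresses the number of tilings in terms of $Q$, Section 5 carries out the computations in $Q$, and Section 6 completes the proof.

\section{Preliminaries}

Let $\ep_0,\dots,\ep_5$ be the unit lattice vectors pointing northeast, north, northwest, southwest, south and southeast. Let $t_r$ be translation by $\ep_r$, and let $\lambda_j$ be the linear form with
\[
\lambda_j(\ep_{j+i})=0,\,1,\,1,\,0,\,-1,\,-1\qquad\text{for } i=0,\dots,5.
\]
Indices are read modulo $6$. Note that $\lambda_{j+3}=-\lambda_j$ and $\lambda_{j-1}+\lambda_{j+1}=\lambda_j$.

Two cells have their $30^\circ$ angle at the lattice vertex $v$ and their long leg on the edge from $v$ to $v+\ep_r$. The one on the left is \emph{black} and is denoted $B_r(v)$. The one on the right is \emph{white} and is denoted $W_r(v)$. The neighbors of $B_r(v)$ are $W_r(v)$, $W_{r+1}(v)$ and $W_{r+3}(v+\ep_r)$.

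Let $\mathcal B$ and $\mathcal W$ be the free abelian groups on the black and white cells. We also view their elements as finitely supported integer functions. In these groups we take $0\le r\le5$ for the basis and put $B_{r+6}=-B_r$, $W_{r+6}=-W_r$. The \emph{Kasteleyn operator} $K:\mathcal B\to\mathcal W$ is given by
\begin{equation}\label{K}
KB_r(v)=W_r(v)+W_{r+1}(v)-W_{r+3}(v+\ep_r).
\end{equation}
It commutes with translations and with the rotation by $60^\circ$ that raises $r$ by one. For a set $R$ of cells, $K_R$ is the submatrix of $K$ indexed by $R$.

The faces of the dual graph of the lattice have $4$, $6$ or $12$ edges, and by \eqref{K} they carry one, two and one minus signs, respectively. This is Kasteleyn's sign condition, so the classical theorem takes the following form.

\begin{theorem}[Kasteleyn \cite{Kas}, Percus \cite{Per}]\label{KP}
Let $R$ be a finite set of cells with equally many of each color. If no cycle in the dual graph of $R$ surrounds a cell outside $R$, then $\M(R)=|\det K_R|$.
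\end{theorem}

It is convenient to replace a dungeon by a region with a simpler description. The \emph{marked point} of a white cell is the center of its unit triangle. The marked point of a black cell is the midpoint of the unit edge containing its long leg. For a labelled polygon $P$, the \emph{half-open region} $P^*$ consists of the cells whose marked point is in the interior of $P$ or on a closed side.

\begin{lemma}\label{halfopen}
Suppose that the open and the closed sides of $P$ have the same total length. Then $K_{P^*}$ is square and $\M(P^*)=|\det K_{P^*}|$. If this number is nonzero, it is also the number of tilings of the dungeon of $P$.
\end{lemma}

\begin{proof}
We obtain $P^*$ from $P$ by deleting the inner black cell along each open unit edge and adding the outer black cell along each closed one. So the colors are balanced. An added cell has only one neighbor in $P^*$, so all cycles run inside $P$. They cannot surround a deleted cell, since it borders the exterior of $P$. Thus Theorem \ref{KP} applies.

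Consider a boundary edge from $v$ to $v'=v+\ep_r$. If it is open, then $W_{r+3}(v')$ must be paired with $B_{r+2}(v')$. If it is closed, then the added cell must be paired with $W_{r+3}(v')$, and hence $B_r(v)$ with $W_{r+1}(v)$. If $P^*$ has a tiling, deleting these forced tiles leaves exactly the dungeon.
\end{proof}

A cell with marked point $x$ has \emph{$j$-level} $m\in\Z$ if $m<\lambda_j(x)\le m+1$. If a black cell $B$ is adjacent to a white cell $W$, then the marked point of $B$ is on an edge of the unit triangle of $W$. Hence
\begin{equation}\label{monotone}
\begin{gathered}
\text{the $j$-level of $B$ is at most that of $W$,}\\
\text{with equality for all but at most one $j$.}
\end{gathered}
\end{equation}
A \emph{$j$-rhombus} is the set of twelve cells with a given $j$-level and a given $(j+1)$-level.

\begin{lemma}\label{rhombus}
Let $S$ be a union of $j$-rhombi on which the $j$-level and the $(j+1)$-level are bounded above. Then $K_S$ is a bijection on finitely supported integer functions.
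\end{lemma}

\begin{proof}
The $0$-rhombus with levels $(0,0)$ consists of the adjacent pairs
\[
\begin{array}{lll}
B_0(\ep_2)W_0(\ep_2), & B_1(\ep_3)W_1(\ep_3), & B_3(\ep_1)W_4(\ep_1),\\
B_4(\ep_2)W_5(\ep_2), & B_5(\ep_2)W_2(0), & B_2(0)W_3(0).
\end{array}
\]
Within the rhombus, any other neighbor of a black cell belongs to an earlier pair. So, by symmetry, the matrix of every rhombus is triangular with diagonal entries $\pm1$. By \eqref{monotone}, all other entries of $K_S$ strictly raise the sum of the two levels, and this sum is bounded above.
\end{proof}

\section{The extended conjecture}

Let $a,b,c$ be nonnegative integers such that
\begin{equation}\label{range}
b\ge2,\qquad d:=2b-a-2c\ge0,\qquad e:=3b-2a-2c\ge0,
\end{equation}
and let $f=c+d-a$, which may be negative. The contour $\mathcal C(a,b,c)$ of \cite{CL} has the successive sides
\[
a\ep_3,\quad b\ep_5,\quad c\ep_1,\quad d\ep_0,\quad e\ep_2,\quad f\ep_4 .
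\]
We have $c+d=(b+e)/2>0$, and the waist of the contour, measured parallel to side $b$, has width $b-\min(a,c)\ge(c+d)/2$. So the contour bounds a simple polygon and is traversed counterclockwise. This polygon lies on one side of the line containing side $b$, and meets the line only along that side.

Label the sides $a,c,d$ open and the sides $b,e$ closed. Label the last side open if $f>0$ and closed if $f<0$. The resulting dungeon is $D_{a,b,c}$, and the opposite labelling gives $E_{a,b,c}$. Since $a+c+d+f=b+e$, Lemma \ref{halfopen} applies to both. We denote their half-open regions by $D^*_{a,b,c}$ and $E^*_{a,b,c}$.

Define $h$ on $\Z/6\Z$ by
\[
\bigl(h(0),h(1),\dots,h(5)\bigr)=(1,3,1,1,2,5),
\]
and put
\[
N(a,b,c)=13^{(b-a)(b-c)+\lfloor (a-c)^2/3\rfloor}\,14^{\lfloor (a-b+c)^2/4\rfloor}.
\]
The following is Theorem 3.1 of \cite{CL}. The function called $p$ there is $h(c-a-3b)$.

\begin{theorem}\label{main}
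For all nonnegative integers $a,b,c$ satisfying \eqref{range},
\begin{align*}
\M(D_{a,b,c})=\M(D^*_{a,b,c})&=h(3b+a-c)\,N(a,b,c),\\
\M(E_{a,b,c})=\M(E^*_{a,b,c})&=h(c-a-3b)\,N(a,b,c).
\end{align*}
\end{theorem}

\begin{corollary}
Conjecture \ref{blum} is true.
\end{corollary}

\begin{proof}
We use the dissection of \cite{CL}. A half-turn exchanges the two alternating labellings of the hexagon $P$, so we may assume that the western side is closed. Cut $P$ along the vertical lines through its top and bottom corners, and assign marked points on a cut to the piece west of it. This divides $P^*$ into a copy of $D^*_{2a,3a,2a}$, a union of $4$-rhombi (empty if $b=2a$), and a copy of $E^*_{2a,3a,2a}$.

The $4$-levels increase from each piece to the next, so $K_{P^*}$ is block triangular by \eqref{monotone}. The middle block has determinant $\pm1$ by Lemma \ref{rhombus}. Since $h(\pm9a)=1$, Lemma \ref{halfopen} and Theorem \ref{main} give
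\[
\M(HD_{a,2a,b})=\bigl(13^{a^2}14^{\lfloor a^2/4\rfloor}\bigr)^2=13^{2a^2}14^{\lfloor a^2/2\rfloor}.\qedhere
\]
\end{proof}

\section{A group that counts the tilings}

Let $Q=\mathcal W/K\mathcal B$, and let $F_j^m\subset Q$ be the subgroup generated by the white cells of $j$-level at least $m$. For every $n=(n_0,\dots,n_5)\in\Z^6$, consider the natural map and its cokernel,
\[
\rho_n:Q\longrightarrow\bigoplus_{j=0}^5 Q/F_j^{n_j},\qquad G_n=\coker\rho_n .
\]
We show that $G_n$ counts our tilings for suitable $n$.

Let $L_j$ be the line $\lambda_j=n_j$. The vector from $L_{j+1}\cap L_j$ to $L_j\cap L_{j-1}$ is $s_j\ep_j$, where $s_j=n_{j-1}-n_j+n_{j+1}$. We call this segment \emph{side $j$}. For
\begin{equation}\label{nabc}
n(a,b,c)=(c-b,\ a-b,\ a,\ 0,\ 0,\ f)
\end{equation}
we have $\sum n_j=0$ and $(s_3,s_2,s_1,s_0,s_5,s_4)=(a,-b,c,d,-e,f)$, so the six sides form $\mathcal C(a,b,c)$. Label side $j$ open if $s_j>0$ and closed if $s_j<0$, and write $R_n$ for the half-open region. Then $R_n=D^*_{a,b,c}$ for $n=n(a,b,c)$, and $R_n$ is a half-turn of $E^*_{a,b,c}$ for $n=-n(a,b,c)$. We also allow $n=0$, with $R_0$ empty. In the rest of this section, $n$ is one of these vectors.

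For a point $x$ that is not a lattice vertex, put
\[
J(x)=\{j\in\Z/6\Z:\lambda_j(x)\le n_j\}.
\]
Since $\sum\lambda_j(x)=0=\sum n_j$ and equality cannot hold for every $j$, this set is nonempty and proper. It therefore splits into \emph{arcs}, that is, maximal runs of cyclically consecutive indices. For a cell $C$ with marked point $x$, we write $J(C)=J(x)$.

\begin{lemma}\label{arcs}
The set $J(C)$ has two arcs if $C\in R_n$, and one arc otherwise. The index $2$ belongs to $J(C)$ either for all $C\in R_n$ or for none.
\end{lemma}

\begin{proof}
Far away in a generic direction, $J(x)$ consists of three consecutive indices. It changes only when $x$ passes between a half-plane $\lambda_j>n_j$ and a point $y$ of $L_j$. On arrival at $y$ it gains the index $j$.

Write $y$ as the starting point of side $j$ plus $\theta\ep_j$. Then $j+1\in J(y)$ if and only if $\theta>0$, and $j-1\in J(y)$ if and only if $\theta<s_j$. So gaining $j$ merges two arcs if $y$ is on side $j$ and this side is open. It creates an arc if $y$ is on side $j$ and this side is closed. Otherwise the number of arcs does not change.

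Along side $j$, the polygon lies in $\lambda_j\ge n_j$ if the side is open, and in $\lambda_j\le n_j$ if it is closed. Hence the indicator function of the half-open polygon has exactly the same jumps as the number of arcs. This proves the first claim. The second holds because the polygon lies on one side of $L_2$ and meets it only along side $2$.
\end{proof}

\begin{lemma}\label{glue}
We have $G_n\cong\coker K_{R_n}$. Moreover, $\rho_0$ is bijective.
\end{lemma}

\begin{proof}
Let $U_j$ be the set of cells $C$ with $j\in J(C)$, that is, of $j$-level less than $n_j$. By \eqref{monotone}, $U_j$ contains all neighbors of its white cells. So $K$ commutes with restriction of functions to $U_j$ and to $U_j\cap U_{j+1}$. Also $Q/F_j^{n_j}=\coker K_{U_j}$.

A white (or black) \emph{family} is a six-tuple $(\omega_j)$, where $\omega_j$ is a finitely supported integer function on the white (or black) cells of $U_j$. Call it \emph{coherent} if $\omega_j=\omega_{j+1}$ on $U_j\cap U_{j+1}$ for all $j$. Call it \emph{trivial} if all the $\omega_j$ are restrictions of one function. By definition,
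\[
G_n=\frac{\text{white families}}{\text{trivial white families}+K(\text{black families})}.
\]

We may restrict attention to coherent families. Indeed, given a white family $\omega$, Lemma \ref{rhombus} provides functions $\gamma_j$ on $U_j\cap U_{j+1}$ with $K\gamma_j=\omega_j-\omega_{j+1}$ there. Since no $J(C)$ is the whole circle, we can solve $\beta_j-\beta_{j+1}=\gamma_j$ cell by cell, starting from the value $0$ at one end of each arc. Then $\omega-K\beta$ is coherent. Furthermore, if $\beta$ is any black family with $K\beta$ coherent, then $\beta$ is coherent, by the injectivity in Lemma \ref{rhombus}. Thus
\begin{equation}\label{coherent}
G_n\cong\frac{\text{coherent white families}}{\text{trivial white families}+K(\text{coherent black families})}.
\end{equation}

A coherent family $\omega$ assigns an integer to each arc of each $J(C)$. For $C\in R_n$, the \emph{first} arc of $J(C)$ is the one met first in the order $2,3,4,5,0,1$. Let $\Delta\omega(C)$ be the value on the first arc minus the value on the other. By Lemma \ref{arcs}, $\Delta$ identifies the coherent families modulo the trivial ones with the functions on $R_n$, in each color.

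We claim that $\Delta K=K_{R_n}\Delta$. Let $W\in R_n$ be white, choose $i$ in its first arc and $j$ in its second, and let $B$ be a neighbor of $W$. By \eqref{monotone}, $J(B)$ is $J(W)$ with at most one index added. If $B\notin R_n$, then $J(B)$ is a single arc, so $\beta_i(B)-\beta_j(B)=0$ for every coherent $\beta$. If $B\in R_n$, then the added index, if any, is not $2$ and merely lengthens one arc. In that case $\beta_i(B)-\beta_j(B)=\Delta\beta(B)$. Summing over $B$ with the signs of $K$ proves the claim, and \eqref{coherent} gives $G_n\cong\coker K_{R_n}$.

In particular $G_0=0$. Suppose finally that $\omega\in\mathcal W$ represents an element of $\ker\rho_0$, so that $\omega=K\beta_j$ on each $U_j$. Then $\beta$ is coherent, and it is trivial because $R_0$ is empty. The $U_j$ cover the plane, so $\omega\in K\mathcal B$.
\end{proof}

\section{Leading coefficients}

The translations act on $Q$, and $t_r$ carries $F_j^m$ onto $F_j^{m+\lambda_j(\ep_r)}$.

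\begin{lemma}\label{eleven}
On $Q$ we have $t_0+\dots+t_5=11$. The identities \eqref{factor} and their rotations hold.
\end{lemma}

\begin{proof}
Over the group ring of the translations, \eqref{K} presents $Q$ by the matrix
\[
\begin{pmatrix}
1&1&0&-t_0&0&0\\
0&1&1&0&-t_1&0\\
0&0&1&1&0&-t_2\\
t_3&0&0&1&1&0\\
0&t_4&0&0&1&1\\
-1&0&t_5&0&0&1
\end{pmatrix},
\]
whose determinant therefore annihilates $Q$. The determinant has $17$ terms. The eight products of transpositions $(r\ \,r{+}3)$, including the identity, contribute $1$ each. So do three $6$-cycles: the one with all steps $+1$, and the two with steps alternately $+1$ and $+3$. The six $4$-cycles $(r\ \,r{+}3\ \,r{+}4\ \,r{+}5)$ contribute $-t_r$. Hence the determinant is $11-\sum t_r$. The two products in \eqref{factor} expand to $2+\sum t_r$ and $3+\sum t_r$.
\end{proof}

We write $\ord_j\xi=m$ if $\xi\in F_j^m\setminus F_j^{m+1}$. The next lemma identifies $F_j^m/F_j^{m+1}$ with $\Z$, up to sign. The absolute value of the image of $\xi$ there is its \emph{leading coefficient} $\lc_j\xi$. Let $\be_0,\dots,\be_5$ be the standard basis of $\Z^6$.

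\begin{lemma}\label{strip}
Each quotient $F_j^m/F_j^{m+1}$ is infinite cyclic. For $\xi=W_{i-1}(0)$ we have $(\ord_j\xi)_j=-\be_i$ and $\lc_j\xi=h(i-j)$.
\end{lemma}

\begin{proof}
By symmetry, take $j=m=0$. Let $v$ and $u$ range over the lattice vertices with $\lambda_0(v)=0$ and $\lambda_0(u)=1$. The white cells of level $0$ are $W_1(v)$, $W_2(v)$, $W_3(v)$, $W_4(u)$, $W_5(u)$ and $W_0(u)$. Modulo cells of level $1$, the black cells of level $0$ give the relations
\[
\begin{array}{ll}
B_0(u): & W_0(u)=0,\\
B_3(u): & W_4(u)=-W_0(u+\ep_3),\\
B_2(v): & W_3(v)=W_5(v+\ep_2)-W_2(v),\\
B_1(v): & W_1(v)+W_2(v)=W_4(v+\ep_1),\\
B_5(u): & W_2(u+\ep_5)+W_5(u)=W_0(u),\\
B_4(u): & W_5(u)+W_1(u+\ep_4)=-W_4(u).
\end{array}
\]
The first three eliminate $W_0(u)$, $W_4(u)$ and $W_3(v)$. The last three then say that consecutive terms of the infinite sequence
\[
\dots,\ W_1(v),\ W_2(v),\ W_5(v+\ep_2),\ W_1(v+\ep_3),\ \dots
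\]
are negatives of each other. So the relations are linearly independent and define the group $\Z$. By this independence, the lowest level occurring in a nonzero $\beta\in\mathcal B$ also occurs in $K\beta$. Hence black cells of negative level give no further relations, and $F_0^0/F_0^1\cong\Z$.

On this quotient, $t_0$ and $t_3$ act as $-1$. Normalize $W_1(0)\mapsto1$. Then $W_2(0)\mapsto-1$, $W_5(\ep_2)\mapsto1$ and $W_3(0)\mapsto2$. By \eqref{K}, we have in $Q$
\[
W_0(0)=t_0W_3(0)-W_1(0)\mapsto-3,\qquad W_4(0)=-W_3(0)-t_3W_0(0)\mapsto-5 .
\]
Thus $W_5(0),W_0(0),\dots,W_4(0)$ have orders $-1,0,0,0,0,0$ and leading coefficients $1,3,1,1,2,5$.
\end{proof}

For $n\in\Z^6$ with $\sum n_j=0$, put $u_j=n_j+n_{j+3}$ and $k=n_0+n_2+n_4$, and define
\[
\Phi(n)=h\Bigl(-\sum_j jn_j\Bigr)\,13^{\lfloor(u_0^2+u_1^2+u_2^2)/6\rfloor}\,14^{\lfloor k^2/4\rfloor}.
\]
This is the formula of Theorem \ref{main} in symmetric coordinates, much like those of \cite{LM1,LM2}. It is invariant under cyclic shifts of $n$.

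\begin{lemma}\label{section}
For every $m\in\Z^6$ with $\sum m_j=-1$, there is $\xi\in Q$ such that $\ord_j\xi=m_j$ for all $j$, and $\lc_j\xi/\Phi(m+\be_j)$ does not depend on $j$.
\end{lemma}

\begin{proof}
For $m=-\be_i$ this follows from Lemma \ref{strip}, since $\Phi(\be_j-\be_i)=h(i-j)$. We reach every other $m$ by multiplying by the factors in \eqref{factor}.

Let $\tau$ be a sum of translations. If exactly one of its terms has the least value $\mu$ of $\lambda_j$, then $\tau$ adds $\mu$ to $\ord_j$ and preserves $\lc_j$. Suppose instead that $\tau'\tau=q$ on $Q$, where $q$ is a positive integer and $\tau'$ has such a unique least term, of value $\mu$. If $\xi$ has a $j$-order, then so does $\tau\xi$, for otherwise $q\xi$ would lie in all the subgroups $F_j^{\ell}$. It follows that $\tau$ subtracts $\mu$ from $\ord_j$ and multiplies $\lc_j$ by $q$. These two rules and \eqref{factor} give the following table, for $j=0,\dots,5$.
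\[
\begin{array}{c|c|c}
\tau&\text{added to }\ord_j&\text{factor of }\lc_j\\ \hline
1+t_0&\alpha=(1,-1,-1,1,0,0)&(13,1,1,13,1,1)\\
1+t_0+t_1&\alpha'=(1,-1,0,-1,1,0)&(14,1,14,1,14,1)
\end{array}
\]

Adding $\alpha$ to $n$ changes $(u_0,u_1,u_2,k)$ by $(2,-1,-1,0)$, and adding $\alpha'$ changes it by $(0,0,0,2)$. Neither changes $\sum jn_j$. Since $u_0+u_1+u_2=0$, we get
\[
\Phi(n+\alpha)=13^{\,n_0+n_3+1}\,\Phi(n),\qquad \Phi(n+\alpha')=14^{\,n_0+n_2+n_4+1}\,\Phi(n).
\]
For $n=m+\be_j$, these factors are proportional to those in the last column of the table. So the lemma for $m$ implies it for $m+\alpha$ and $m+\alpha'$. By rotation, the same holds for all cyclic shifts of $\alpha$ and $\alpha'$.

The six shifts of either vector add up to zero, so the nonnegative integer combinations of the shifts form a group $\Gamma$. Put $\delta_r=\be_r-\be_{r+1}$. The shifts are $\delta_r-\delta_{r+2}$ and $\delta_r-\delta_{r+3}$, so all the $\delta_r$ are congruent modulo $\Gamma$. They add up to zero and generate the vectors of sum zero. Hence $m+\be_0$ is congruent to $\delta_0+\dots+\delta_{i-1}=\be_0-\be_i$ for some $0\le i\le5$. That is, $m\in-\be_i+\Gamma$.
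\end{proof}

\section{Proof of Theorem \ref{main}}

The groups $G_n$ are defined whether or not $n$ comes from a polygon, so the induction has no boundary cases.

\begin{proposition}\label{order}
For every $n\in\Z^6$ with $\sum n_j=0$, the map $\rho_n$ is injective and $|G_n|=\Phi(n)$.
\end{proposition}

\begin{proof}
This holds for $n=0$ by Lemma \ref{glue}. It therefore suffices to deduce it for $m+\be_j$ from the case $m+\be_i$, where $\sum m_r=-1$ and $i,j$ are arbitrary.

The map $\rho_m$ is $\rho_{m+\be_j}$ followed by a surjection with kernel $F_j^{m_j}/F_j^{m_j+1}\cong\Z$. So for every $j$ there is an exact sequence
\[
0\to\ker\rho_{m+\be_j}\to\ker\rho_m\to\Z\to G_{m+\be_j}\to G_m\to0 .
\]
The element $\xi$ of Lemma \ref{section} lies in $\ker\rho_m$, and its image in $\Z$ is $\pm\lc_j\xi\ne0$. Taking $j=i$, we see that $G_m$ is finite and that $\ker\rho_m$ is infinite cyclic. Let $\nu$ be the index of $\Z\xi$ in $\ker\rho_m$. For every $j$, the map $\ker\rho_m\to\Z$ is then injective, and its image has index $\lc_j\xi/\nu$. Hence $\rho_{m+\be_j}$ is injective and
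\[
|G_{m+\be_j}|=\frac{|G_m|}{\nu}\,\lc_j\xi .
\]
By Lemma \ref{section}, the ratio $|G_{m+\be_j}|/\Phi(m+\be_j)$ does not depend on $j$. It equals $1$ for $j=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\pm n(a,b,c)$. A square integer matrix with finite cokernel has absolute determinant equal to the order of that cokernel. So Lemma \ref{halfopen}, Lemma \ref{glue} and Proposition \ref{order} give
\[
\M(R_n)=|\det K_{R_n}|=|G_n|=\Phi(n).
\]
This is nonzero, so it also counts the tilings of the corresponding dungeon.

For the vector \eqref{nabc}, we have $u_0=c-b$, $u_1=a-b$ and $k=a-b+c$. Hence
\[
\frac{u_0^2+u_1^2+u_2^2}{6}=u_0u_1+\frac{(u_0-u_1)^2}{3}=(b-a)(b-c)+\frac{(a-c)^2}{3}.
\]
Also $-\sum jn_j=b-3a-5f\equiv3b+a-c\pmod 6$. This is the formula for $D_{a,b,c}$. Replacing $n$ by $-n$ only changes the sign of the argument of $h$, which gives the formula for $E_{a,b,c}$.
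\end{proof}

\section{Concluding remarks}

Each constant in the theorem has a visible source. The numbers $2$, $3$ and $5$ come from the relations in one row of triangles, and $13=11+2$ and $14=11+3$ come from one $6\times6$ determinant. As noted in \cite{CL}, the case $a=b$, $c=0$ contains Ciucu's theorem on Aztec dungeons \cite{Ciucu}, so the argument proves that theorem as well.

We close with the geometric picture that guided the proof, although it is not needed for it. The equation $\sum t_r=11$ defines an elliptic curve with six points at infinity, and the $F_j^m$ record orders of vanishing at those points. The count of arcs in Section 4 is modelled on the standard computation of the cohomology of toric line bundles \cite[Section 3.5]{Ful}. The identities \eqref{factor} express that the six points differ by torsion, which explains the period $6$ of $h$. Torsion points play a similar role in the work of Borodin and Duits \cite{BD} on periodically weighted Aztec diamonds.

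\end{document}
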